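\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Berry Lagrangian and Hall viscosity of a superfluid vortex crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Berry Lagrangian of a bosonic vortex crystal on the lowest Landau level from the Gross-Pitaevskii action, for slowly varying strains of any size. Besides the term found by Moroz and Son, it contains a parameter-free contribution with the same number of derivatives, built from the Dedekind function of the local unit cell. As a result the Hall viscosity is not zero but one quarter of the density, and the Hall conductivity changes at second order in momentum. We confirm this by computing the Hall conductivity in closed form at all frequencies and momenta. We also obtain the Hall viscosity to first order in Landau level mixing and in the opposite, Tkachenko regime, and show that its first quantum correction is infrared finite.
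\end{abstract}

\maketitle

\emph{Introduction.}---Since the works of Abrikosov \cite{Abrikosov} and Tkachenko \cite{Tkachenko}, the triangular vortex crystal formed by a superfluid in a magnetic field, or under rotation, has been understood in two opposite regimes. They are distinguished by the ratio of the coherence length $\xi$ to the magnetic length $l_B=B_0^{-1/2}$. (We set $\hbar=1$ and take the background field $B_0>0$.) For $\xi\gg l_B$ the bosons occupy the lowest Landau level (LLL), while for $\xi\ll l_B$ the fluid is almost incompressible. In both cases the Gross-Pitaevskii (GP) description applies when the boson density $n$ greatly exceeds the vortex density $n_v=B_0/2\pi$, that is, at filling $\nu=n/n_v\gg1$ \cite{Cooper}.

The field breaks parity and time reversal, so the crystal may have a Hall viscosity $\eta_H$. In gapped fluids this coefficient is a Berry curvature \cite{ASZ,Levay}, measures the orbital spin \cite{Read}, and enters the Hall conductivity $\sigma_H$ at finite momentum \cite{HoyosSon}. For the vortex crystal it was argued to vanish in Ref.~\cite{MHBS}. Moroz and Son \cite{MS} then showed that the LLL superfluid is governed by the Berry term $-\frac12 n\epsilon^{ij}\partial_iv_j$, where $v^i$ is the coarse-grained superfluid velocity. Their Lagrangian gives $\eta_H=0$ and, for gyromagnetic factor $\text{g}=2$, $\sigma_H=(n/B_0)(1-k^2l_B^2/2+\dots)$. They pointed out that symmetry also allows a phonon Hall viscosity term \cite{Barkeshli}, and left its value open. The effective theory has since been given noncommutative \cite{DMNS}, dual \cite{DLR} and coset \cite{coset} formulations, and the static elasticity of the trapped crystal has been derived rigorously \cite{DFS}. A Hall viscosity has also been found for condensates in a single ring or strip orbital \cite{Musser}. To our knowledge, the missing coefficient of the crystal has not been determined.

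In this Letter we coarse-grain the GP action while keeping the structure of the wave function inside a unit cell. The full Berry Lagrangian is
\begin{multline}\label{main}
\mathcal L_B=-\frac n2\epsilon^{ij}\partial_iv_j-n\im\Big(\partial_\tau K\,\frac{d\tau}{dt}\Big)\\
+\frac n2\epsilon_{ij}(v^i-w^i)\partial^jK ,
\end{multline}
up to terms with two more spatial derivatives. Here $\tau=\tau_1+i\tau_2$ is the modular parameter of the local unit cell, $w^i$ is the velocity of the lattice, $d/dt=\partial_t+w^i\partial_i$, and
\beq\label{K}
K=-\log\big(\sqrt{2\tau_2}\,|\eta(\tau)|^2\big),
\eeq
with $\eta(\tau)$ the Dedekind function. Equation \eqref{main} holds at finite strain and does not depend on the interaction. It fixes the phonon Hall viscosity and replaces the responses quoted above by
\beq\label{results}
\eta_H=\frac n4,\qquad
\sigma_H=\frac n{B_0}\Big(1-\frac{k^2l_B^2}{4}\Big)+O(k^4).
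\eeq
An independent calculation gives $\sigma_H$ at all momenta and frequencies, Eq.~\eqref{exact}. We then leave the LLL and find $\eta_H$ at both ends of the crossover to the Tkachenko regime, Eqs.~\eqref{mix} and \eqref{Tk}. Finally we obtain the $1/\nu$ correction, Eq.~\eqref{loop}. Apart from that correction, all results are at leading order in $1/\nu$. The temperature is zero throughout.

\emph{Coarse-graining the LLL superfluid.}---We consider bosons with the Lagrangian
\beq\label{micro}
\mathcal L=-\im(\psi^\dagger D_t\psi)-\frac{g^{ij}}{2m}D_i\psi^\dagger D_j\psi+\frac{\text{g}B}{4m}\rho-\frac12\rho\,V\!*\!\rho ,
\eeq
where $D_\mu=\partial_\mu-iA_\mu$ and $\rho=\psi^\dagger\psi$. The pair potential $V$ is any isotropic short-range repulsion for which the triangular crystal is stable. The metric $g_{ij}(t)$ is homogeneous and has unit determinant. For $\text{g}=2$ and $m\to0$, the two middle terms are replaced by the constraint $D_{\bar z}\psi=0$, where $z$ is the complex coordinate of the instantaneous metric \cite{Geracie,MS}. In real form the constraint is
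\beq\label{current}
\im(\psi^\dagger D_i\psi)=-\tfrac12\epsilon_{ij}\partial^j\rho .
\eeq
We average this theory by Whitham's method \cite{Whitham}.

Let $X^a(t,\mathbf x)$, $a=1,2$, be smooth fields that take integer values at the vortices. The lattice velocity and the local modular parameter are defined by
\beq\label{deftau}
\frac{dX^a}{dt}=0,\qquad \partial_{\bar z}X^1+\tau\,\partial_{\bar z}X^2=0 .
\eeq
We assume that $\partial_iX^a$ and the smooth density vary slowly on the scale $l_B$. The strain itself need not be small. A perfect lattice of shape $\tau$ is described by
\beq\label{F}
F(X;\tau)=e^{i\pi X^2W}\frac{\theta_1(W|\tau)}{\eta(\tau)},\qquad W=X^1+\tau X^2 .
\eeq
This function is odd in $X$ and holomorphic in $\tau$. Integer shifts of $X$ multiply it by phases that do not depend on $\tau$. With $\nabla_1=\partial_1+i\pi X^2$ and $\nabla_2=\partial_2-i\pi X^1$, and with brackets denoting the average over a cell, it obeys \cite{SM}
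\beq\label{Fprop}
(\tau\nabla_1-\nabla_2)F=0,\quad \av{\log|F|}=0,\quad \av{|F|^2}=e^K .
\eeq
The function $\partial_\tau\log F$ is bounded, periodic and even in $X$. Differentiating the last two relations and using holomorphy gives
\beq\label{Fder}
\av{\partial_\tau\log F}=0,\qquad \av{|F|^2\partial_\tau\log F}=e^K\partial_\tau K .
\eeq

For the deformed crystal we write
\beq\label{ansatz}
\psi=e^{\kappa+i\vartheta+r}F(X;\tau).
\eeq
Here $\kappa$ and $\vartheta$ are smooth real fields. The correction $r$ is periodic in $X$, has zero cell average, and depends slowly on $\mathbf x$ otherwise. Define
\beq
\D_\mu\vartheta=\partial_\mu\vartheta+\pi\epsilon_{ab}X^a\partial_\mu X^b-A_\mu .
\eeq
Equations \eqref{deftau} and \eqref{Fprop} imply $\partial_{\bar z}X^a\nabla_aF=0$. The equation $D_{\bar z}\psi/\psi=0$ therefore splits into its cell average and a remainder,
\begin{align}
\partial_{\bar z}\kappa+i\D_{\bar z}\vartheta&=0,\label{slow}\\
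\partial_{\bar z}X^a\,\partial_ar&=-\partial_{\bar z}\tau\,\partial_\tau\log F-\partial_{\bar z}r\big|_X .\label{fast}
\end{align}
The operator on the left of Eq.~\eqref{fast} is the Cauchy-Riemann operator of the local cell. It is invertible on periodic functions with zero average, and the right side has zero average by Eq.~\eqref{Fder}. Iteration thus determines a bounded $r$ order by order in gradients.

The first-order part of $r$ is odd in $X$, so it drops out of every average with an even weight. In particular $n=\av\rho=e^{2\kappa+K}$ up to terms with two gradients, and Eq.~\eqref{slow} becomes
\beq\label{constraint}
\D_i\vartheta+\tfrac12\epsilon_{ij}\partial^j(\log n-K)=0 .
\eeq
These two constraints on the four fields $n,\vartheta,X^a$ leave two real fields. This matches the single Bloch band of the LLL.

Next we average the time derivative. We write $D_t=(D_t+w^iD_i)-w^iD_i$. The first operator leaves $X$ fixed, and the second is evaluated with Eq.~\eqref{current}. This gives, with no approximation,
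\begin{multline}
-\im(\psi^\dagger D_t\psi)=-\rho\,(\D_t\vartheta+w^i\D_i\vartheta)-\tfrac12\epsilon_{ij}w^i\partial^j\rho\\
-\rho\im\Big(\partial_\tau\log F\,\frac{d\tau}{dt}+\frac{dr}{dt}\Big).
\end{multline}
Under the spatial integral, periodic functions of $X$ can be replaced by their cell averages to all orders in gradients. In the first line this turns $\rho$ into $n$. By Eq.~\eqref{Fder} and the parity of $r$, the second line becomes $-n\im(\partial_\tau K\,d\tau/dt)$, up to terms with two more gradients. The interaction averages to an energy density $\mathcal E$. It depends on $n$, the strain and their gradients, and contains no time derivatives.

Finally, we impose Eq.~\eqref{constraint} with the Lagrange multiplier $-(j^i-nw^i)$. With $j^0=n$, the result is
\begin{multline}\label{first}
\mathcal L=-j^\mu\D_\mu\vartheta-\tfrac12\epsilon_{ij}j^i\partial^j\log n-n\im\Big(\partial_\tau K\frac{d\tau}{dt}\Big)\\
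+\tfrac12\epsilon_{ij}(j^i-nw^i)\partial^jK-\mathcal E .
\end{multline}
Since $j^\mu=\delta S/\delta A_\mu$, this is the particle current. Setting $j^i=nv^i$ and integrating the second term by parts, we find $\mathcal L=-j^\mu\D_\mu\vartheta+\mathcal L_B-\mathcal E$, with $\mathcal L_B$ given by Eq.~\eqref{main}.

The origin of the new terms is the relation
\beq
K=\log\av\rho-\av{\log\rho}.
\eeq
The LLL constraint involves $\log\rho$, while the conserved density is the average of $\rho$. The two averages differ by an amount of order one that depends on the shape of the cell. Treating this difference as a constant gives the theory of Ref.~\cite{MS}.

\emph{Effective field theory of the vortex crystal.}---The field $\vartheta$ enforces current conservation, which is solved by $j^\mu=\epsilon^{\mu\nu\rho}\partial_\nu a_\rho$. In terms of the dual fields $b=n$ and $e_i=\partial_ta_i-\partial_ia_t$,
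\begin{multline}\label{dual}
\mathcal L=\epsilon^{\mu\nu\rho}\big(A_\mu\partial_\nu a_\rho-\pi\epsilon_{ab}a_\mu\partial_\nu X^a\partial_\rho X^b\big)\\
+\frac{e^i\partial_ib}{2b}-\mathcal E+\mathcal L_K .
\end{multline}
This is the LLL Lagrangian of Ref.~\cite{MS} plus $\mathcal L_K$, the sum of the last two terms in Eq.~\eqref{main}. Because $K$ is modular invariant, $\mathcal L_K$ does not depend on the choice of lattice basis. The Gauss law reads
\beq
2\pi\det(\partial_iX^a)=B+\tfrac12\nabla^2(\log n-K).
\eeq
It extends the known relation between the vortex and particle densities \cite{Ho} to finite, nonuniform shear.

Now consider small deviations from the triangular lattice, with displacement $u^i$ and strain $u_{ij}=\partial_{(i}u_{j)}+\delta g_{ij}/2$. Up to a rotation and a dilation, the cell is deformed by $z\to z+s\bar z$, where
\beq
s=\tfrac12(u_{xx}-u_{yy})+iu_{xy}
\eeq
to linear order. The parameter $\tau$ is a M\"obius function of $s$, so $K$ equals $-\frac12\log(1-|s|^2)$ plus a harmonic function of $s$. Hexagonal symmetry, $s\to e^{2\pi i/3}s$, makes the harmonic function constant up to $O(s^3)$. Hence $K=K_0+|s|^2/2+O(s^3)$ and
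\beq\label{phonon}
\mathcal L_K^{(2)}=-\frac n2\im(\bar s\dot s)=-\frac n4\epsilon^{ij}u_{ik}\dot u_{jk}.
\eeq
This is the phonon Hall viscosity term, now with a definite coefficient. From here on $n$ is the equilibrium density.

\emph{Hall responses.}---The Hall viscosity is defined by the term
\beq\label{etadef}
\mathcal L=-2\eta_H\im(\bar s\dot s)
\eeq
in the effective action for a slow homogeneous shear of the metric. It produces the stress $T^{xy}=\eta_H(\dot u_{xx}-\dot u_{yy})$. A homogeneous shear exerts no force and leaves $u^i=0$, so Eq.~\eqref{phonon} gives $\eta_H=n/4$.

This value can be checked without a gradient expansion. A homogeneous metric preserves the magnetic periodicity of $\psi$, and the LLL contains only one state with that periodicity. Therefore $\psi=\sqrt n\,e^{i\vartheta(t)-K/2}F(X;\tau(t))$ solves the LLL GP equation exactly. Each boson carries the Berry curvature of one LLL orbital on a torus, computed in Refs.~\cite{ASZ,Levay}. The ratio $\eta_H/n$ is thus the same as for a filled LLL.

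The Hall conductivity $\sigma_H=(\sigma^{xy}-\sigma^{yx})/2$ is the part of the response $\delta n/\delta B$ that is even in frequency \cite{SM}. In flat space $s=\partial_{\bar z}(u^x+iu^y)$. After integration by parts, Eq.~\eqref{phonon} multiplies the Magnus term by $M=1+k^2l_B^2/4$:
\begin{multline}
\mathcal L^{(2)}=-\frac{B_0n}{2}\epsilon_{ij}u^iM\dot u^j+B_0e_iu^i+\frac{e^i\partial_i\delta b}{2n}\\
+\epsilon^{\mu\nu\rho}\delta A_\mu\partial_\nu a_\rho-\mathcal E^{(2)} .
\end{multline}
The equations for $a_t$ and $u^i$ are
\begin{align}
&B_0\partial_iu^i+\frac{\nabla^2\delta b}{2n}+\delta B=0,\label{gauss}\\
&e_i=nM\epsilon_{ij}\dot u^j+B_0^{-1}\,\delta\mathcal E/\delta u^i .\label{force}
\end{align}
We take a transverse source and expand in $k$ at fixed $\omega\ne0$. The equation for $a_i$ shows that the transverse displacement is $O(k)\,\delta b$. The curl of the elastic force is then $O(k^4)\,\delta b$. With $\delta\dot b=\epsilon^{ij}\partial_ie_j$, the curl of Eq.~\eqref{force} gives $\delta b=-nM\partial_iu^i$ to this accuracy. Substituting into Eq.~\eqref{gauss},
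\beq
\sigma_H=\frac{n/B_0}{M^{-1}+k^2l_B^2/2}+O(k^4).
\eeq
This is Eq.~\eqref{results}, while $M=1$ reproduces Ref.~\cite{MS}. Our two results satisfy the Galilean Ward identity $\eta_H=\frac12B_0^2\partial_k^2\sigma_H+\frac12B_0\sigma_H$ at $k=0$ \cite{Geracie}. For general $\text{g}$, the coefficient $-1/4$ in Eq.~\eqref{results} becomes $(\text{g}-3)/4$ \cite{SM}. For rotating spinless atoms, which have $\text{g}=0$, it is $-3/4$ rather than $-1$.

The linearized microscopic equations at $\text{g}=2$ can also be solved directly, with no coarse-graining \cite{SM}. For all $\mathbf k$ and $\omega$,
\begin{multline}\label{exact}
\sigma_H(\omega,\mathbf k)=\frac{2n}{k^2}\bigg[1-e^{-k^2l_B^2/2}\\
+e^{-k^2l_B^2/4}\,\frac{\re[(h_{\mathbf k}-\bar\Delta_{\mathbf k})\Lambda_{\mathbf k}]}{\omega^2-\omega_{\mathbf k}^2}\bigg].
\end{multline}
The functions $h$, $\Delta$ and $\Lambda$ are the lattice sums \eqref{sums}, and $\omega_{\mathbf k}^2=h_{\mathbf k}^2-|\Delta_{\mathbf k}|^2$ is the known Tkachenko spectrum \cite{Sinova}. The first line is $\nu$ times the Hall conductivity of a filled LLL \cite{filled}. The numerator in the second line is $O(k^6)$, so Eq.~\eqref{results} follows again. In the static limit the pole term contributes at leading order and gives $\sigma_H\to(\partial n/\partial B)_\mu$, as thermodynamics requires.

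\emph{Away from the LLL limit.}---Let $m$ be finite and $V=\lambda\delta(\mathbf x)$, so that $\omega_c=B_0/m$ and $\xi^2=1/(2m\lambda n)$. A slow homogeneous shear couples only to perturbations with the periodicity of the lattice and angular momentum $\pm2$ modulo $6$. This sector contains no Goldstone mode, and a stable crystal follows the shear adiabatically. Write the change of the static solution as $\delta\psi=s\psi_++\bar s\psi_-$. Since the energy is stationary, the action at first order in time derivatives is obtained by inserting this into the first term of Eq.~\eqref{micro}. Comparison with Eq.~\eqref{etadef} gives
\beq\label{general}
\eta_H=\tfrac12\av{|\psi_+|^2-|\psi_-|^2}.
\eeq
We evaluate this in two limits \cite{SM}. For $\xi\gg l_B$,
\beq\label{mix}
\eta_H\simeq\frac n4-\frac{2C_2}{\omega_c}=\frac n4\Big(1-0.477\,\frac{l_B^2}{\xi^2}\Big),
\eeq
with relative error $O(l_B^4/\xi^4)$. Here $C_2=0.1191\,\lambda n^2$ is the LLL shear modulus \cite{Sinova,Sonin}. For $\xi\ll l_B$,
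\beq\label{Tk}
\eta_H=\frac n4\,\frac{\xi^2}{l_B^2}\Big[\log\frac{l_B^2}{\xi^2}+c+o(1)\Big],\qquad c\approx0.20 .
\eeq
The logarithmic term is half the density of particles expelled by the vortex flow. Each missing particle removes one unit of angular momentum about its vortex, so this term has the same form as Read's relation between Hall viscosity and orbital spin \cite{Read}. The value $\eta_H=0$ of Ref.~\cite{MHBS} is recovered in the incompressible limit $\xi/l_B\to0$.

\emph{Quantum fluctuations.}---On the LLL the depletion of the condensate diverges logarithmically with system size \cite{Sinova}. One may ask whether $\eta_H$ inherits this divergence. At first order in $1/\nu$ it does not. In terms of the Bogoliubov pair amplitude $\zeta_{\mathbf k}=-\Delta_{\mathbf k}/(h_{\mathbf k}+\omega_{\mathbf k})$ in the sheared metric, the correction is \cite{SM}
\beq\label{loop}
\delta\eta_H=\frac14\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}\,
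\frac{|\partial_s\zeta_{\mathbf k}|^2-|\partial_{\bar s}\zeta_{\mathbf k}|^2}{(1-|\zeta_{\mathbf k}|^2)^2}.
\eeq
The integrand is bounded over the Brillouin zone. The correction is therefore of order $n_v$, smaller than $n/4$ by a factor of order $1/\nu$.

\emph{Conclusions.}---The Berry Lagrangian of the LLL vortex crystal has a second part, which comes from the dependence of the wave function on the shape of the unit cell. It is fixed at the nonlinear level by the function $K(\tau)$ and gives $\eta_H=n/4$. The same function gives the shape dependence of Tkachenko's lattice energy \cite{Tkachenko}; see Eq.~\eqref{energy}. Its curvature thus sets the shear modulus at slow rotation and the Hall viscosity at fast rotation.

Equations \eqref{mix} and \eqref{Tk} show that $\eta_H/n$ is not quantized in the crystal, although it is independent of the interaction on the LLL at large filling. We have not evaluated the integral \eqref{loop}, or Eq.~\eqref{general} at $\xi\sim l_B$. It would be interesting to follow $\eta_H$ down in filling to the melting transition, and to relate Eq.~\eqref{main} to the anomalous stress of a vortex fluid \cite{WA}.

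\clearpage
\onecolumngrid
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section{Supplemental material: Berry Lagrangian and Hall viscosity of a superfluid vortex crystal}

We use units with $B_0=l_B=1$, so that a unit cell has area $2\pi$. Reciprocal lattice vectors are denoted by $\mathbf G$, and $\mathbf k\wedge\mathbf G=k_xG_y-k_yG_x$. For the triangular lattice $G^2=(4\pi/\sqrt3)(j_1^2+j_1j_2+j_2^2)$ with integers $j_1,j_2$.

\subsection{Properties of the cell function}

The series for $\theta_1$ gives
\beq\label{series}
F=-\frac{i\,e^{i\pi X^1X^2}}{\eta(\tau)}\sum_{j\in\mathbb Z}(-1)^je^{i\pi\tau(j+1/2+X^2)^2}e^{i\pi(2j+1)X^1}.
\eeq
Unit shifts of $X^1$ and $X^2$ multiply $F$ by $-e^{i\pi X^2}$ and $-e^{-i\pi X^1}$. From Eq.~\eqref{F}, $\nabla_1F/F=2\pi iX^2+\theta_1'/\theta_1$, and $\nabla_2F/F$ is $\tau$ times the same expression. This is the first relation in Eq.~\eqref{Fprop}.

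For the second relation we use the product formula, with $q=e^{2\pi i\tau}$,
\beq
\frac{\theta_1(W|\tau)}{\eta(\tau)}=2q^{1/12}\sin\pi W\prod_{j\ge1}(1-q^je^{2\pi iW})(1-q^je^{-2\pi iW}).
\eeq
For $0<X^2<1$, the logarithm of each factor in the infinite product has zero average over $X^1$, while $\log|2\sin\pi W|$ has average $\pi\tau_2X^2$. Therefore
\beq
\av{\log|F|}=-\pi\tau_2\int_0^1dy\,\Big(y^2-y+\frac16\Big)=0 .
\eeq

For the third relation, averaging $|F|^2$ over $X^1$ removes the cross terms in Eq.~\eqref{series}. The sum over $j$ then extends the $X^2$ integral to the real line:
\beq
\av{|F|^2}=\frac1{|\eta|^2}\int_{-\infty}^\infty dy\,e^{-2\pi\tau_2y^2}=\frac1{\sqrt{2\tau_2}\,|\eta|^2}=e^K .
\eeq

Near a vortex $F\simeq2\pi\eta^2W$. Hence $\partial_\tau\log F\simeq X^2/W+2\eta'/\eta$ is bounded. Since $|W|^2=\tau_2|z|^2/2\pi$, we also have
\beq\label{core}
|F|\simeq\sqrt\pi\,e^{-K}|z| .
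\eeq

\subsection{Particle number response at all momenta}

We perturb the vector potential by $\delta A_i=-\epsilon_{ij}\partial_j\chi$, so that $\delta B=\nabla^2\chi$, and set $A_t=\mu+A_0$. The constraint $D_{\bar z}\psi=0$ is solved exactly by $\psi=e^{-\chi}\Phi$, with $\Phi$ in the LLL of the unperturbed field \cite{AC}. Let $P$ be the projector on that level. Varying the action with respect to $\Phi^\dagger$ gives
\beq\label{eom}
P\,e^{-2\chi}\big(i\partial_t-i\dot\chi+\mu+A_0-V*\rho\big)\Phi=0,\qquad \rho=e^{-2\chi}|\Phi|^2 .
\eeq

On the LLL, $Pe^{i\mathbf q\cdot\mathbf x}P=f_qT_{\mathbf q}$ with $f_q=e^{-q^2/4}$. The magnetic translations obey $T_{\mathbf q}T_{\mathbf p}=e^{i\mathbf q\wedge\mathbf p/2}T_{\mathbf q+\mathbf p}$. Let $|0\rangle$ be the Abrikosov state with unit mean density. It satisfies $T_{\mathbf G}|0\rangle=\varsigma_{\mathbf G}|0\rangle$ with $|\varsigma_{\mathbf G}|=1$. The Bloch states are $|\mathbf k\rangle=T_{\mathbf k}|0\rangle$, and the algebra gives
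\beq\label{matrix}
\begin{split}
\langle\mathbf k|e^{i(\mathbf k+\mathbf G)\cdot\mathbf x}|0\rangle&=\varsigma_{\mathbf G}f_{\mathbf k+\mathbf G}\,e^{-i\mathbf k\wedge\mathbf G/2},\\
\langle0|e^{i(\mathbf k+\mathbf G)\cdot\mathbf x}|{-\mathbf k}\rangle&=\varsigma_{\mathbf G}f_{\mathbf k+\mathbf G}\,e^{i\mathbf k\wedge\mathbf G/2},\\
\langle\mathbf k|e^{i\mathbf G\cdot\mathbf x}|\mathbf k\rangle&=\varsigma_{\mathbf G}f_{G}\,e^{-i\mathbf k\wedge\mathbf G}.
\end{split}
\eeq
In equilibrium $\rho=n\sum_{\mathbf G}\bar\varsigma_{\mathbf G}f_Ge^{i\mathbf G\cdot\mathbf x}$ and $\mu=n\sum_{\mathbf G}V_Gf_G^2$, where $V_q$ is the Fourier transform of the potential.

Let $\chi$ and $A_0$ now denote the amplitudes of $e^{i\mathbf k\cdot\mathbf x-i\omega t}$ in the sources. We take $2\mathbf k$ outside the reciprocal lattice and define the response at the remaining momenta by continuity. Write
\beq
\Phi=\sqrt n\,\big(|0\rangle+c_+e^{-i\omega t}|\mathbf k\rangle+\bar c_-e^{i\omega t}|{-\mathbf k}\rangle\big).
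\eeq
By Eq.~\eqref{matrix}, the induced density has the Fourier components
\beq\label{drho}
\delta\rho_{\mathbf k+\mathbf G}=n\bar\varsigma_{\mathbf G}\Big[f_{\mathbf k+\mathbf G}\big(c_+e^{i\mathbf k\wedge\mathbf G/2}+c_-e^{-i\mathbf k\wedge\mathbf G/2}\big)-2f_G\chi\Big].
\eeq
We linearize Eq.~\eqref{eom}, project it on $|\pm\mathbf k\rangle$, and conjugate the second projection:
\beq\label{bdg}
\begin{split}
(h-\omega)c_++\Delta c_-&=f_k(A_0-\omega\chi)+\Gamma\chi,\\
\bar\Delta c_++(h+\omega)c_-&=f_k(A_0+\omega\chi)+\bar\Gamma\chi .
\end{split}
\eeq
With $\mathcal V_q=nV_qf_q^2$, the coefficients and the combination $\Lambda$ used below are
\beq\label{sums}
\begin{split}
h_{\mathbf k}&=\sum_{\mathbf G}\big[\mathcal V_{\mathbf k+\mathbf G}+\mathcal V_G(\cos\mathbf k\wedge\mathbf G-1)\big],\qquad
\Delta_{\mathbf k}=\sum_{\mathbf G}\mathcal V_{\mathbf k+\mathbf G}\,e^{-i\mathbf k\wedge\mathbf G},\\
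\Gamma_{\mathbf k}&=-2\mu f_k+2n\sum_{\mathbf G}(V_G+V_{\mathbf k+\mathbf G})f_Gf_{\mathbf k+\mathbf G}\,e^{-i\mathbf k\wedge\mathbf G/2},\qquad
\Lambda_{\mathbf k}=\Gamma_{\mathbf k}-f_k(h_{\mathbf k}+\Delta_{\mathbf k}).
\end{split}
\eeq
All four are even in $\mathbf k$. In $\Gamma$, the terms with $\mu$ and $V_G$ come from the prefactor $e^{-2\chi}$ in Eq.~\eqref{eom}. The term with $V_{\mathbf k+\mathbf G}$ comes from the last term of Eq.~\eqref{drho}.

The shift $c_\pm=\tilde c_\pm+f_k\chi$ turns the right sides of Eq.~\eqref{bdg} into $f_kA_0+\Lambda\chi$ and $f_kA_0+\bar\Lambda\chi$. Inverting the $2\times2$ matrix,
\beq
\tilde c_++\tilde c_-=\frac{2f_k(h-\re\Delta)A_0+2\big\{\re[(h-\bar\Delta)\Lambda]+i\omega\im\Lambda\big\}\chi}{\omega_{\mathbf k}^2-\omega^2}.
\eeq
The density at momentum $\mathbf k$ is $\delta n=nf_k(\tilde c_++\tilde c_-)-2n(1-f_k^2)\chi$. Using $\chi=-\delta B/k^2$, we find
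\beq\label{Pi}
\Pi(\omega,\mathbf k)\equiv\frac{\delta n}{\delta B}=\frac{2n}{k^2}\bigg[1-f_k^2+f_k\frac{\re[(h-\bar\Delta)\Lambda]+i\omega\im\Lambda}{\omega^2-\omega_{\mathbf k}^2}\bigg].
\eeq
We use the convention $\sigma^{ij}=\delta j^i/(i\omega\,\delta A_j)$ of Ref.~\cite{MS} and choose the $x$ axis along $\mathbf k$. The continuity equation gives $\sigma^{xy}=\Pi(\omega,\mathbf k)$. Varying the term $A_0\,\Pi\,\delta B$ of the effective action with respect to $A_y$ gives $\sigma^{yx}=-\Pi(-\omega,-\mathbf k)$. So $\sigma_H$ is the part of $\Pi$ even in $\omega$, which is Eq.~\eqref{exact}.

For the limit of small momentum, note that
\beq\label{soft}
h-\re\Delta=\sum_{\mathbf G}(\mathcal V_{\mathbf k+\mathbf G}-\mathcal V_G)(1-\cos\mathbf k\wedge\mathbf G)=O(k^4),\qquad \im\Delta=O(k^2).
\eeq
This holds for any Bravais lattice, because odd powers of $k$ cancel under $\mathbf G\to-\mathbf G$. For the triangular lattice, $\im\Delta$ is invariant under sixfold rotations and odd under reflections, so it is $O(k^6)$. Expanding the other sums with the same symmetry gives, up to $O(k^4)$,
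\beq
\frac{\Gamma}{f_k}=2\mu+\frac{nk^2}2\sum_{\mathbf G}f_G^2\,(\nabla^2V-GV')_G,\qquad
h=\Delta=\mu-\frac{\mu k^2}2+\frac{nk^2}4\sum_{\mathbf G}f_G^2\,(\nabla^2V-2GV')_G ,
\eeq
where the derivatives act on $V_q$. Hence
\beq
\Lambda=k^2\Big(\mu+\frac n2\sum_{\mathbf G}f_G^2\,GV'_G\Big)+O(k^4)=k^2\Big[\mu+\Big(\frac{\partial\mu}{\partial B}\Big)_n\Big]+O(k^4).
\eeq
The last step uses $G\propto\sqrt B$ at fixed $f_G$. The numerator in Eq.~\eqref{exact} is thus $O(k^6)$. At $\omega=0$ we use $\omega_{\mathbf k}^2\simeq2\mu(h-\re\Delta)$ and find $\sigma_H\to-(n/\mu)(\partial\mu/\partial B)_n$. Since $\mu\propto n$, this equals $(\partial n/\partial B)_\mu$.

For $\text{g}\ne2$, Eq.~\eqref{micro} shows that $A_0$ is shifted by $(\text{g}-2)\delta B/4m$. As in Ref.~\cite{MS}, we expand in $k$ before sending $m\to0$. By Kohn's theorem, a scalar potential induces $\delta n=nk^2A_0/[m(\omega_c^2-\omega^2)]+O(k^4)$. The shift therefore adds $(\text{g}-2)nk^2/4$ to $\sigma_H$, and the total $k^2$ term is $(\text{g}-3)nk^2/4$.

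\subsection{Hall viscosity at weak Landau level mixing}

In a uniform field, $\text{g}$ only shifts the chemical potential, so in this subsection and the next we set $\text{g}=0$. The sheared metric is $|dz+s\,d\bar z|^2/(1-|s|^2)$. In it, a momentum $q=q_x+iq_y$ has squared length
\beq\label{qs}
\frac{|q-s\bar q|^2}{1-|s|^2}=|q|^2-2\re(s\bar q^2)+2|s|^2|q|^2+O(s^3).
\eeq
To first order the kinetic operator is $H-\omega_c(s\,\hat a^{\dagger2}+\bar s\,\hat a^2)$, where $H=\omega_c(\hat a^\dagger\hat a+\frac12)$ and $\hat a=-i\sqrt2D_{\bar z}$. By hexagonal symmetry, $\mu$ does not change at this order. The linearized GP equation is
\beq\label{lin}
\begin{split}
(H+2\lambda|\psi|^2-\mu)\psi_++\lambda\psi^2\bar\psi_-&=\omega_c\,\hat a^{\dagger2}\psi,\\
(H+2\lambda|\psi|^2-\mu)\psi_-+\lambda\psi^2\bar\psi_+&=\omega_c\,\hat a^2\psi .
\end{split}
\eeq
Together with Eq.~\eqref{general}, this determines $\eta_H$ for any $\xi$.

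Each Landau level $j$ contains one normalized state $\phi_j$ with the periodicity of the lattice. The Landau level form factors give
\beq
\beta_j\equiv\av{|\phi_0|^2|\phi_j|^2}=\sum_{\mathbf G}e^{-x}L_j(x),\qquad x=G^2/2,
\eeq
where $L_j$ is a Laguerre polynomial. Let $\gamma=\lambda n/\omega_c=1/(2\xi^2)\ll1$. Then $\mu=\omega_c[\frac12+\gamma\beta_0+O(\gamma^2)]$. The component of $\psi/\sqrt n$ along $\phi_0$ is $1+O(\gamma^2)$, and the others are $O(\gamma)$.

In Eq.~\eqref{lin}, $\psi_-$ and all components of $\psi_+$ other than the one along $\phi_2$ are $O(\gamma)$. They enter Eq.~\eqref{general} only at $O(\gamma^2)$. Projecting the first equation on $\phi_2$ gives
\beq
\av{\bar\phi_2\psi_+}=\frac{\sqrt{2n}}{2+\gamma(2\beta_2-\beta_0)+O(\gamma^2)},\qquad
\eta_H=\frac n4\big[1-\gamma(2\beta_2-\beta_0)+O(\gamma^2)\big].
\eeq
Poisson summation gives $\sum e^{-tx}=t^{-1}\sum e^{-x/t}$. Its derivative at $t=1$ is $\sum(1-2x)e^{-x}=0$. Therefore
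\beq
2\beta_2-\beta_0=\sum_{\mathbf G}(x^2-2x)e^{-x}=0.9416+0.0109+0.0005+\dots\approx0.953,
\eeq
where the three terms are the first three shells of six vectors.

The shear modulus is defined by the energy density $4C_2|s|^2$ \cite{MS}. Inserting Eq.~\eqref{qs} into the LLL energy $\lambda n^2\beta_0/2$ gives $8C_2=\lambda n^2\sum(x^2-2x)e^{-x}$. The same sum appears, and Eq.~\eqref{mix} follows.

\subsection{Hall viscosity in the Tkachenko regime}

With $\psi=\sqrt\rho\,e^{i\theta}$, the quadratic Berry Lagrangian is $-\av{\delta\rho\,\delta\dot\theta}$ up to a total derivative. We evaluate it by matched asymptotics. In this subsection $(r,\varphi)$ are polar coordinates about a vortex, and we split the cell at a radius $a$ with $\xi\ll a\ll1$. Let $\rho_\infty=\mu/\lambda$. The symbols $\av{\cdot}_{\rm in}$ and $\av{\cdot}_{\rm out}$ denote integrals over the two regions, divided by the cell area. The terms dropped below are of order $n\xi^2a^2$ or $n\xi^4/a^2$, up to logarithms.

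\emph{Inner region.} The solution is an isolated vortex, circular in the sheared metric. Its profile behaves as $\rho(r)\simeq\rho_\infty-n\xi^2/r^2$ for $r\gg\xi$. Under the shear, $\delta\rho=r\rho'\re(se^{-2i\varphi})$ and $\delta\theta=\im(se^{-2i\varphi})$. Comparing with Eq.~\eqref{etadef} and integrating by parts,
\beq\label{in}
\eta_H^{\rm in}=\frac14\av{r\rho'}_{\rm in}=\frac12\av{\rho_\infty-\rho}_{\rm in}-\frac{n\xi^2}4 .
\eeq

\emph{Outer region.} To leading order the flow is incompressible. By Eq.~\eqref{current}, the phase $\theta=\arg F$ gives such a flow, with stream function $\log|F|$ and the correct vorticity. Define $p=2\partial_z\log|F|=D_zF/F$. Bernoulli's law gives
\beq\label{bern}
\rho=\rho_\infty-n\xi^2|p|^2 .
\eeq
Away from the vortices $\partial_{\bar z}p=-1/2$, and near one $p=1/z-\bar z/2+O(r^5)$.

Since $F$ is holomorphic in $\tau$, the shear changes it by $\delta\log F=sQ$, where $Q$ is bounded and periodic and has zero average. The sheared constraint $(D_{\bar z}-sD_z)F=0$ gives $\partial_{\bar z}Q=p$. The solution is
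\beq\label{Q}
Q=-\partial_zp-p^2=\bar z/z+O(r^2),
\eeq
whose average vanishes by hexagonal symmetry. In the sheared metric, $\partial_z$ is replaced by $\partial_z-\bar s\partial_{\bar z}$. Hence $\delta p=-\bar s\bar p+\partial_z(sQ+\bar s\bar Q)=s\,\partial_zQ$. We obtain $\delta\rho=-2n\xi^2\re(s\,\bar p\,\partial_zQ)$ and $\delta\theta=\im(sQ)$, and therefore
\beq
\eta_H^{\rm out}=-\frac{n\xi^2}2\re\av{\bar p\,\bar Q\,\partial_zQ}_{\rm out}.
\eeq

We integrate by parts twice. For a periodic function $Y$, $\av{\partial_zY}_{\rm out}$ equals $-1/2$ times the angular average of $\bar zY$ at $r=a$, and the conjugate rule holds for $\partial_{\bar z}$. Using $\partial_z\bar p=-1/2$, $\partial_z\bar Q=\bar p$ and $\bar p^2=-\bar Q-\partial_{\bar z}\bar p$,
\beq
\begin{split}
-\av{\bar p\,\bar Q\,\partial_zQ}_{\rm out}
&=\frac12+\Big\langle Q\bar p^2-\frac12|Q|^2\Big\rangle_{\rm out}
=\frac12-\av{Q\,\partial_{\bar z}\bar p}_{\rm out}-\frac32\av{|Q|^2}\\
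&=1+\av{|p|^2}_{\rm out}-\frac32\av{|Q|^2}.
\end{split}
\eeq
The Fourier coefficients of $\log|F|$ are $-1/G^2$. Those of $p$ and $Q$ thus have moduli $1/G$ and $2/G^2$, so $\av{|Q|^2}=4\sum_{\mathbf G\ne0}G^{-4}$. We now add Eq.~\eqref{in} and use Eq.~\eqref{bern}. The matching radius drops out:
\beq\label{deficit}
\eta_H=\frac{\rho_\infty-n}2+\frac{n\xi^2}4\Big(1-12\sum_{\mathbf G\ne0}G^{-4}\Big)+o(n\xi^2).
\eeq

\emph{Density deficit.} The energy of an isolated GP vortex within a radius $a\gg\xi$ is $(\pi n/m)\log(\alpha a/\xi)$, with $\alpha\approx1.464$ \cite{GinzPit}. Green's formula, with $\av{\log|F|}=0$ and Eq.~\eqref{core}, gives $\av{|p|^2}_{\rm out}=K-\log(\sqrt\pi a)$. The energy density is therefore
\beq\label{energy}
\mathcal E=\frac{\lambda n^2}2+\frac n{2m}\Big(\log\frac{\alpha}{\sqrt\pi\,\xi}+K\Big).
\eeq
Using $\mu=\partial\mathcal E/\partial n$ and $\xi\propto n^{-1/2}$, we find
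\beq
\rho_\infty-n=n\xi^2\Big(\log\frac{\alpha}{\sqrt\pi\,\xi}+K_0+\frac12\Big).
\eeq
Substituting into Eq.~\eqref{deficit} gives Eq.~\eqref{Tk} with
\beq
c=2+2K_0+\log\frac{\alpha^2}{\pi}-12\sum_{\mathbf G\ne0}G^{-4}.
\eeq
For the triangular lattice $|\eta|=0.80058$, so $K_0=0.1702$. The lattice sum is $\sum G^{-4}=\frac3{16}(1-2^{-2}+4^{-2}-5^{-2}+\dots)=0.14649$. Thus $c=2+0.340-0.382-1.758\approx0.20$.

\subsection{First quantum correction on the LLL}

The magnetic translations $T_{\mathbf k}$ do not depend on the metric. All orbitals $|\mathbf k\rangle=T_{\mathbf k}|0\rangle$ therefore have the same Berry connection with respect to $s$, and the connection does not mix different $\mathbf k$. The curvature of a state with $N$ bosons is $N$ times that of one orbital, plus the curvature of its vector of coefficients in the occupation number basis. This is the separation into Landau orbit and guiding center parts \cite{Haldane,Read}. The first part gives $n/4$.

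At large $\nu$, the coefficients are those of the ground state of the Bogoliubov Hamiltonian
\beq
H_2=\sum_{\mathbf k\ne0}\Big[h_{\mathbf k}\hat b_{\mathbf k}^\dagger\hat b_{\mathbf k}+\frac12\big(\Delta_{\mathbf k}\hat b^\dagger_{\mathbf k}\hat b^\dagger_{-\mathbf k}+\text{H.c.}\big)\Big].
\eeq
Here $h$ and $\Delta$ are given by Eq.~\eqref{sums}, with lengths measured as in Eq.~\eqref{qs}. Each pair $\pm\mathbf k$ is in the state $\sqrt{1-|\zeta|^2}\exp(\zeta\,\hat b_{\mathbf k}^\dagger\hat b^\dagger_{-\mathbf k})|\text{vac}\rangle$, with $\zeta=-\Delta/(h+\omega_{\mathbf k})$. Up to a total derivative, its quadratic Berry Lagrangian is
\beq
-\frac{\im(\delta\bar\zeta\,\delta\dot\zeta)}{(1-|\zeta|^2)^2}
=-\frac{|\partial_s\zeta|^2-|\partial_{\bar s}\zeta|^2}{(1-|\zeta|^2)^2}\,\im(\bar s\dot s).
\eeq
Summing over pairs and comparing with Eq.~\eqref{etadef} gives Eq.~\eqref{loop}.

In a stable crystal $|\zeta|<1$ for $\mathbf k\ne0$, so only $k\to0$ can cause a divergence. The identity $\omega_{\mathbf k}^2=h^2-|\Delta|^2$ implies
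\beq
\zeta=\frac{Z-i}{Z+i},\qquad Z=\frac{\im\Delta+i\omega_{\mathbf k}}{h+\re\Delta},\qquad
\frac{|d\zeta|}{1-|\zeta|^2}=\frac{|dZ|}{2\im Z}.
\eeq
The estimates \eqref{soft} hold for every $s$, and also for derivatives with respect to $s$. A positive shear modulus bounds $\omega_{\mathbf k}$ below by a constant times $k^2$, while $h+\re\Delta\to2\mu$. It follows that $\partial_sZ$ and $\partial_{\bar s}Z$ are $O(k^2)$ and that $\im Z$ is at least a constant times $k^2$. The integrand of Eq.~\eqref{loop} is therefore bounded.

\end{document}
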